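# Turbulent spectrum and equation of state of Bogoliubov waves in a trap of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In turbulent Bose-Einstein condensates (BECs), the energy cascade ends when atoms escape over the edge of the trap. The Kolmogorov-Zakharov spectrum of short Bogoliubov waves describes an infinitely deep trap. Here we treat the 3D wave-kinetic equation with escape at a finite depth. We prove that exactly one isotropic steady state continues that spectrum up to the edge. We enclose its universal profile between two elementary functions, find the exact leading correction to the power law, and show that the profile vanishes at the edge with exponent 1/4. The mean energy of an escaping atom is a universal multiple of the depth, between 1.09 and 1.25. This gives an equation of state in terms of the measured atom loss rate.

## I. Introduction

A turbulent cascade needs a sink as well as a source. Wave Turbulence Theory usually places the sink at infinite wave number, which restores scale invariance and yields the Kolmogorov-Zakharov (KZ) power laws [1,2]. Ultracold gases are far from this idealization. Their sink is the escape of atoms with energy above the trap depth $U=\hbar^2k_D^2/2m$ [3]. In the measurement of the turbulent equation of state (EoS) by Dogra et al. [4], spectra were fitted up to almost $0.8\,k_D$, and the energy flux was inferred from the atom loss.

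Zhu, Krstulovic and Nazarenko [5] interpreted these data using Bogoliubov waves shorter than the healing length $\xi$. Their KZ solution of the 3-wave kinetic equation (WKE) gives the particle spectrum

$$
n_k=\mathcal A\,k^{-3},\qquad \frac{\mathcal A}{N}=C\left(\frac{m^2\epsilon}{\hbar^3a_s^2N^3}\right)^{1/2}. \tag{1}
$$

Here $N$ is the condensate density, $a_s$ the scattering length, $\epsilon$ the energy flux per unit volume and $C$ a universal constant. Equation (1) ceases to be a solution once the modes above $k_D$ are emptied. It also does not relate $\epsilon$ to the measured loss rate per unit volume, $\Phi$.

Both effects are visible in Gross-Pitaevskii simulations. Martirosyan, Fujimoto and Navon [6] found that the spectrum steepens beyond $k_D/2$ and that $\epsilon\approx1.3\,U\Phi$. Connaughton [7] studied absorbing cutoffs numerically for model 3-wave equations. Rigorous results include the construction of 4-wave particle cascades near the KZ spectrum [8] and the theory of the quadratic equation with a condensate and no sink [9]. Recent work on cascades with a condensate still uses power laws for the 3-wave term [10]. To our knowledge, the finite-depth steady state has not been characterized analytically.

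We prove that it exists, is unique, and has the form

$$
n_k=\mathcal A\,k^{-3}F(k^2/k_D^2),\qquad \epsilon=\alpha\,U\Phi, \tag{2}
$$

with a universal function $F$ and a universal number $\alpha$ satisfying

$$
\sqrt{1-x}\le F(x)\le\sqrt{1-x/2}\qquad(0<x<1), \tag{3}
$$

$$
1.09<\alpha<1.25. \tag{4}
$$

The first part of the Results states these findings precisely, and the second applies them to the EoS. The proofs are in the Methods and the Supplementary Materials (SM). No simulation is used.

## II. Results

### A. Wave turbulence predictions at finite depth

#### 1. Kinetic equation with escape

For $k\xi\gg1$ the frequency is $\omega_k=\hbar k^2/2m$. Normalize $n_k$ so that $\int n_k\,d\mathbf k$ is the density of excited atoms, and let $g=4\pi\hbar^2a_s/m$. The WKE [5,11] is

$$
\partial_tn_k=\frac{4\pi g^2N}{\hbar^2}\int\left(R^k_{12}-2R^1_{k2}\right)d\mathbf k_1d\mathbf k_2, \tag{5}
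$$

where $R^k_{12}=(n_1n_2-n_kn_1-n_kn_2)\,\delta(\mathbf k-\mathbf k_1-\mathbf k_2)\,\delta(\omega_k-\omega_1-\omega_2)$. We model escape by imposing (5) for $k<k_D$ and $n_k=0$ for $k>k_D$.

Put $x=k^2/k_D^2$ and $n_k=\mathcal Ak_D^{-3}n(x)$. Angular integration gives the factor $2\pi/(kk_1k_2)$. The density of atoms per unit $x$ then changes at the rate $\Gamma\,\mathrm{St}[n]$, where

$$
\Gamma=\frac{4\pi^3g^2N\mathcal A^2}{\hbar U},\qquad 
\mathrm{St}[n](x)=(n\star n)(x)-4n(x)\int_0^xn. \tag{6}
$$

The star denotes convolution of the even extensions. For spectra singular at the origin, the same terms are grouped as

$$
\mathrm{St}[n](x)=2\int_0^{x/2}\! n(y)D_yn(x)\,dy+2\int_{x/2}^\infty\! n(y)n(x+y)\,dy-4n(x)\int_{x/2}^x\! n, \tag{7}
$$

with $D_yn(x)=n(x+y)+n(x-y)-2n(x)$. The KZ spectrum is $n_K(x)=x^{-3/2}$.

We call $n$ *admissible* if $0\le n\le \text{const}\cdot n_K$ and $n$ has bounded variation on each $[\delta,\infty)$, $\delta>0$. Then (7) converges in $L^1_{\rm loc}(0,\infty)$. A *steady cascade* is an admissible $n$ such that

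$$
\mathrm{St}[n]=0\ \text{ a.e. on }(0,1),\qquad n=0\ \text{ on }(1,\infty),\qquad \lim_{x\to0}\frac{n}{n_K}=1. \tag{8}
$$

The last condition matches the solution to the cascade (1) arriving from large scales. We assume neither monotonicity nor closeness to $n_K$ elsewhere.

#### 2. The universal steady state

**Theorem.** *There is exactly one steady cascade, up to null sets. It is continuous and nonincreasing. The function $F=n/n_K$ and the ratio $\alpha=\epsilon/(U\Phi)$ obey (3) and (4). Moreover,*

$$
F(x)=1-\frac{\pi-4\ln2}{4-\pi}\,\frac x\alpha+o(x)\qquad(x\to0), \tag{9}
$$

*and there are constants $c_\pm>0$ such that*

$$
c_-(1-x)^{1/4}\le F(x)\le c_+(1-x)^{1/4}\qquad(0<x<1). \tag{10}
$$

*The amplitude $\mathcal A$ is given by (1) with*

$$
C=\frac1{16\pi^{5/2}\sqrt{\pi-4\ln2}}\approx5.88\times10^{-3}. \tag{11}
$$

The absorbing edge therefore produces no bottleneck: the spectrum lies below the KZ law at every $k$. Since $x/\alpha=\hbar\omega_k\Phi/\epsilon$, the correction in (9) is set by the flux of atoms drawn from the condensate to replace those that escape. The exponent 1/4 arises from frequent small energy transfers, which act as a fractional diffusion of order 1/2.

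### B. Consequences for the experimental EoS

#### 1. EoS in terms of the loss rate

Equations (1), (2), (4) and (11) give

$$
\frac{\mathcal A}{N}=C_D\left(\frac{m^2U\Phi}{\hbar^3a_s^2N^3}\right)^{1/2},\qquad 6.1\times10^{-3}<C_D=C\sqrt\alpha<6.6\times10^{-3}. \tag{12}
$$

The prefactor is thus fixed to about $\pm4\%$ with no adjustable parameter.

The constant (11) is smaller by $\sqrt2$ than $C_{\rm 3w}$ of [5]. With the interaction amplitude defined there, the prefactor of the collision integral should be $4\pi$ rather than $2\pi$ (Methods). This normalization does not affect $F$ or $\alpha$.

#### 2. Comparison with published data

Dogra et al. [4] fitted spectra between $1.3$ and $3.8\ \mu\mathrm m^{-1}$, with $k_D=4.9\ \mu\mathrm m^{-1}$. By (3), the mean logarithmic slope $-\gamma$ of $n_k$ across this window satisfies

$$
3.13<\gamma<3.42 .
$$

They measured $\gamma=3.2(2)$, whereas (1) gives $3$. Finite depth alone thus produces a steepening of the observed size, without a 4-wave logarithm.

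Finite depth does not explain the observed amplitude. The fit in [5] gives a constant near $1.8\times10^{-2}$, more than 2.7 times the upper bound in (12), and $F<1$ widens the gap.

The simulated ratio $\alpha\approx1.3$ was associated in [6] with delayed escape at oblique incidence on the walls. Equation (4) shows that collisions alone give an excess of 9–25%, even when escape is instantaneous. Those simulations also contain vortices, so this comparison is only indicative.

## III. Discussion

We have extended the short-wave KZ solution through the dissipation range for the sink used in BEC experiments. Uniqueness makes the prediction universal: compensated spectra at different fluxes, densities and depths should collapse onto one curve within the band (3).

We have not found $F$ or $\alpha$ in closed form, and we have not proved dynamical stability. The theorem concerns the isotropic classical WKE (5). Its physical use requires a dominant condensate, $k_D\xi\gg1$, large occupation numbers and fast escape. In particular, the edge law (10) is expected only for $1-x\gg(k_D\xi)^{-2}$, since smaller energy transfers involve phonons. The experiment [4] meets these conditions only in part. Measuring the injected power and the atom loss independently would test (4) directly.

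## Methods

### Normalization

The cubic Hamiltonian in a volume $V$ is $g\sqrt{N/V}\sum(a_1^\dagger a_2^\dagger a_k+\text{h.c.})$. The decay amplitude into an unordered pair is $2g\sqrt{N/V}$. The golden rule therefore gives the prefactor $2\pi\cdot4\cdot\frac12=4\pi$ in (5). As a check, the corresponding spontaneous decay rate is

$$
\frac{4\pi g^2N}{\hbar^2}\int\frac{d\mathbf k_1}{(2\pi)^3}\,\delta(\omega_k-\omega_{k_1}-\omega_{|\mathbf k-\mathbf k_1|})=8\pi a_s^2N\frac{\hbar k}m,
$$

which is the elastic collision rate of identical bosons.

### Fluxes

For $\varphi\in C_c^2(0,\infty)$, the collision integral has the weak form used by Kierkels and Velázquez [9]:

$$
\int\varphi\,\mathrm{St}[n]=\iint n(x)n(y)\big[\varphi(x+y)+\varphi(|x-y|)-2\varphi(\max(x,y))\big]dx\,dy. \tag{13}
$$

For bounded $n$ this follows from (6). It extends to admissible $n$ because $\mathrm{St}[\min(n,M)]\to\mathrm{St}[n]$ in $L^1(\delta,\infty)$ as $M\to\infty$.

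The bracket equals $\int\varphi''(z)\Delta(z,x,y)\,dz$, where

$$
\Delta(z,x,y)=\big(x+y+z-2\max(x,y,z)\big)_+
$$

is symmetric in all three arguments. Hence

$$
\mathrm{St}[n]=J'',\qquad J[n](z)=\iint\Delta(z,x,y)\,n(x)n(y)\,dx\,dy. \tag{14}
$$

The function $J$ is $C^1$. The atom flux is $Q=-J'$ and the energy flux is $J+zQ$, in units of $\Gamma$ and $U\Gamma$. Rescaling gives $J[\ell^{3/2}n(\ell\,\cdot)](z)=J[n](\ell z)$.

Evaluating the bracket for $\varphi=-4\sqrt z$ gives

$$
G(u):=\int\Delta(1,u,y)\,n_K(y)\,dy=4\left[2\sqrt{\max(1,u)}-\sqrt{1+u}-\sqrt{|1-u|}\right].
$$

With $r(u)=2-\sqrt{1+u}-\sqrt{(1-u)_+}$, define

$$
\mathcal M(s)=2\int_0^\infty G(u)u^{s-3/2}du=8\int_0^1r(u)\left(u^{s-3/2}+u^{-s-1}\right)du.
$$

Elementary integration yields

$$
P:=J[n_K]=\tfrac12\mathcal M(0)=4(\pi-4\ln2),\qquad\mathcal M(1)=4(4-\pi). \tag{15}
$$

For a steady cascade, dominated convergence gives $J(0^+)=P$. Therefore

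$$
J(z)=P-\Pi z\quad(0<z\le1),\qquad \Pi=Q(1). \tag{16}
$$

It follows that $\epsilon=U\Gamma P$, $\Phi=\Gamma\Pi$ and $\alpha=P/\Pi$. The first of these relations proves (11).

Write $T_n(x)=\int_x^\infty n$. If $n$ is supported in $[0,1]$, then for $z\ge1$

$$
J(z)=\int_0^zT_n(y)T_n(z-y)\,dy,\qquad Q(z)=\int_0^zn(y)T_n(z-y)\,dy, \tag{17}
$$

and $\mathrm{St}(z)=\int_0^zn(y)n(z-y)\,dy$ for $z>1$. Both expressions in (17) come from symmetric bilinear forms, so both are nondecreasing functionals of $T_n$.

### A comparison identity

For an admissible $h$, define

$$
L_hu(z)=\int_0^\infty\big[h(|z-y|)-h(z+y)\big]\big[u(y)-u(z)\big]dy.
$$

Substituting $u=\mathbf 1_{(0,x)}$ gives

$$
L_hu(z)=\int h(y)\left[\mathbf 1_{\max(x,y)<z<x+y}-\mathbf 1_{|x-y|<z<\max(x,y)}\right]dy .
$$

The bracket is $-\partial_z\Delta$ and is symmetric in $x,y$. Integrating against $n(x)$ shows that $L_hT_n=L_nT_h$ and $Q[n]=L_nT_n$. Consequently,

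$$
Q[n]-Q[h]=L_{n+h}(T_n-T_h). \tag{18}
$$

If $n$ and $h$ are nonincreasing, the kernel of $L_{n+h}$ is nonnegative, and (18) provides a maximum principle.

### Existence

We use the discrete formulation of [7] and a fixed-point and compactness strategy familiar from coagulation theory [12].

**Discrete problem.** Extend $u_1,\dots,u_M$ evenly, with $u_0=0$ and $u_j=0$ for $j>M$. Consider

$$
\dot u_j=S_j+\delta_{j1}-\frac{u_j}M\quad(1\le j\le M),\qquad S_j=\sum_{i\in\mathbb Z}u_iu_{j-i}-4u_j\sum_{0<i<j}u_i-2u_j^2.
$$

The $S_j$, $j\ge1$, satisfy the discrete version of (13) whenever $\varphi(0)=0$.

The polytope $u_1\ge\dots\ge u_M\ge0$, $\sum ju_j\le M$ is invariant. To see this, let $\tilde u$ be $u$ with its zeroth entry replaced by $u_1$. Then

$$
S_j=(\tilde u*\tilde u)_j-u_j\Big(2u_1+4\sum_{0<i<j}u_i+2u_j\Big).
$$

The convolution is nonincreasing in $j$ and the last factor is nondecreasing. Thus $\dot u_j\ge\dot u_{j+1}$ when $u_j=u_{j+1}$, and $\dot u_M\ge0$ when $u_M=0$. Also $\sum_{j\le M}jS_j=-\sum_{j>M}jS_j\le0$, which preserves the last constraint. Brouwer's theorem gives an equilibrium in the polytope.

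Testing this equilibrium with $\varphi(j)=\min(j,z)$, $1\le z\le M$, yields

$$
\sum_{i,l\ge1}\Delta(z,i,l)u_iu_l=1-z\sum_{j>M}S_j-\frac1M\sum_{j\ge1}\min(j,z)u_j. \tag{19}
$$

At $z=j$ the left side is at least $u_j^2j^3/6$. Hence $u_j\le\sqrt6\,j^{-3/2}$, and the last term is $O(M^{-1/2})$. Taking $z=M$ gives $M\sum_{j>M}S_j\le1$.

**Continuum limit.** By Helly's theorem, a subsequence of $P^{1/2}M^{3/2}u_{\lceil Mx\rceil}$ converges a.e. to a nonincreasing admissible $n$ supported in $[0,1]$. We have $\Delta\le\min(x,y)$, and $\Delta=0$ unless $\max(x,y)\ge z/2$. For fixed rescaled $z$, the region $\min(x,y)<\eta$ therefore contributes $O(\eta^{1/2})$ uniformly in $M$. We may pass to the limit in (19), which gives (16).

**Matching.** Let $\lambda$ be either the upper or the lower limit of $T_n/T_{n_K}$ at zero, attained along $\ell_i\to0$. A subsequence of $\ell_i^{3/2}n(\ell_ix)$ converges to a nonincreasing $h$ with $J[h]\equiv P$. The function $T_h-\lambda T_{n_K}$ has one sign and vanishes at $1$.

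If $\lambda=0$, then $J[h](2)=0$, which is impossible. So $\lambda>0$, and the kernel of $L_{h+\lambda n_K}$ is strictly positive. Since $Q[h]=Q[\lambda n_K]=0$, Eq. (18) at $z=1$ forces $h=\lambda n_K$. Then $J[h]=P$ gives $\lambda=1$. Hence $T_n\sim2x^{-1/2}$, and monotonicity of $n$ gives $n\sim x^{-3/2}$. This proves (8).

Every nonincreasing steady cascade is positive on $(0,1)$. Otherwise $\mathrm{St}$ would be positive just beyond the end of its support.

### Uniqueness

**Monotone cascades.** Let $n_1,n_2$ be two of them, with $\Pi_1\ge\Pi_2$. For $\ell>1$, the spectrum $h(x)=n_2(x/\ell)/\ell$ has $Q[h]=\Pi_2$ on $(0,\ell)$. The difference $u=T_{n_1}-T_h$ tends to $-\infty$ at zero and is nonpositive on $[1,\infty)$.

Suppose $u$ has a positive maximum. At the largest maximum point $L_{n_1+h}u<0$, whereas (18) gives $\Pi_1-\Pi_2\ge0$. So $u\le0$, and letting $\ell\downarrow1$ gives $T_{n_1}\le T_{n_2}$. By (17), $\Pi_1\le\Pi_2$. The fluxes are therefore equal, and exchanging the two solutions gives $n_1=n_2$.

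**Every cascade is monotone.** Let $n^*$ be the nonincreasing rearrangement of a steady cascade $n$. It is admissible, it satisfies $n^*\sim n_K$ at zero, and $T_{n^*}\le T_n$. We claim that

$$
Q[n^*](z)\le Q[n](z)\qquad\text{for all }z>0. \tag{20}
$$

For $z\ge1$ this follows from (17). For $z<1$, take a set $E\subset(0,1)$ of measure $z$ on which $n$ is largest. It contains a neighborhood of zero. For $h=\min(n,M)$, Eq. (6) gives $\int_0^\infty\mathrm{St}[h]=0$, and hence

$$
\int_{E^c}\mathrm{St}[h]\ \ge\ 2\Big(\int_Eh\Big)^2-\int_Eh\star h\ \ge\ 2\Big(\int_0^zh^*\Big)^2-\int_0^zh^*\star h^*=Q[h^*](z).
$$

The second step is the Riesz inequality: $\int f_1(f_2*f_3)$ does not decrease when three nonnegative functions are replaced by their symmetric decreasing rearrangements [13]. As $M\to\infty$, the left side tends to $\int_1^\infty\mathrm{St}[n]=\Pi$. This proves (20).

Both sides of (20) integrate to $J(0^+)=P$, so they are equal. Thus $n^*$ is a steady cascade, and $J[n^*](1)=J[n](1)$. Since $0<T_{n^*}\le T_n$ on $(0,1)$, Eq. (17) forces $T_{n^*}=T_n$. Hence $n=n^*$.

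## Supplementary Materials

Throughout, $n$ is the steady cascade.

### A. Continuity

Fix a compact interval inside $(0,1)$ and a small $\delta>0$. Let $n_>=n\mathbf 1_{x>\delta}$ and $\mathcal D_\delta u=\int_0^\delta n(y)D_yu\,dy$. On that interval, stationarity reads

$$
2\mathcal D_\delta n=4n\int_\delta^xn-n_>\star n_> .
$$

The convolution and the factor $\int_\delta^xn$ are Lipschitz. The Fourier symbol of $-\mathcal D_\delta$ is $2\int_0^\delta n(y)(1-\cos\tau y)\,dy$, which is at least $c|\tau|^{1/2}$ for large $|\tau|$. Its commutator with a smooth cutoff is bounded on $H^s$, because $\int_0^\delta y\,n\,dy<\infty$.

Thus $n\in H^s_{\rm loc}$ implies $n\in H^{s+1/2}_{\rm loc}$ for $s=0,\frac12,1$. It follows that $n\in C^{3/4}_{\rm loc}(0,1)$, so (7) converges absolutely and vanishes at every point of $(0,1)$.

At the edge, $\left|\int_{1-t}^1D_yn\,dx\right|\le\text{const}\cdot\min(y,t)$ for $y\le1/4$ and small $t$. Setting $y=tu$ and using dominated convergence,

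$$
0=t^{-1/2}\int_{1-t}^1\mathrm{St}[n]\ \longrightarrow\ -2n(1^-)\int_0^\infty u^{-3/2}\min(u,1)\,du .
$$

Hence $n(1^-)=0$, and $n$ is continuous on $(0,\infty)$.

### B. Bounds on the profile

#### 1. Absence of a bottleneck

Suppose $\sup F>1$. The supremum is attained at an interior point. Rescale the argument and amplitude so that $n\le n_K$, $n(1)=1$ and $\mathrm{St}[n](1)=0$.

For $0<y<1/2$, put $p=n(y)$, $q=n(1-y)$, $a=2-n_K(2-y)$ and $b=2-n_K(1+y)$. Equation (7) gives

$$
\tfrac12\mathrm{St}[n](1)<\int_0^{1/2}\big[(p-a)(q-b)-ab\big]dy+\int_1^\infty n_K(y)n_K(1+y)\,dy. \tag{S1}
$$

The inequality is strict because $n$ has bounded support.

Monotonicity gives $1\le p\le n_K(y)$ and $1\le q\le n_K(1-y)$. If $p-a$ and $q-b$ are both negative, their product is at most $(a-1)(b-1)\le3y/2$. At the upper values of $p$ and $q$ both factors are positive, and their product is at least

$$
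(y^{-3/2}-2)\tfrac{15}4y^2\ge\tfrac{15}4(\sqrt2-1)\,y>\tfrac32y .
$$

The right side of (S1) is therefore at most $\frac12\mathrm{St}[n_K](1)=0$, a contradiction. Thus $F\le1$.

#### 2. A comparison spectrum

Let $w(x)=x^{-3/2}(1-x)_+^{1/2}$ and $S=\mathrm{St}[w]$. We show that

$$
S>0.11\ \text{ on }(0,1),\qquad S<1\ \text{ on }(0,\tfrac12]. \tag{S2}
$$

The terms of (6) can be evaluated as Hadamard finite parts, since their divergences cancel in (7). Write $s=\sqrt{1-x}=\cos\theta$.

In $2\int_0^{1-x}w(y)w(x+y)\,dy$, substitute $\sigma=y/[(1-x)(x+y)]$. The result is

$$
\frac2{x^2}\,\mathrm{f.p.}\!\int_0^1\sigma^{-3/2}\sqrt{(1-\sigma)(1-\sigma+x^2\sigma)}\,d\sigma=-\frac8{x^2}+S_1,
$$

$$
S_1=2\int_0^1\frac{\sigma^{-1/2}\,d\sigma}{1+\sqrt{1+x^2\sigma/(1-\sigma)}} .
$$

As $x$ goes from $0$ to $1$, $S_1$ decreases from $2$ to $8-2\pi$.

The term $-4w\int_0^xw$ equals $8/x^2-S_2$, where

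$$
S_2=\frac{8(1-\theta\cot\theta)}x=\frac83+\frac{16}{15}x+\frac{64}{105}x^2+\cdots
$$

has positive Taylor coefficients.

Finally, with $\rho=y(x-y)$ we have $w(y)w(x-y)=\rho^{-3/2}\sqrt{s^2+\rho}$ and $\mathrm{f.p.}\int_0^x\rho^{-3/2}dy=0$. The remaining term is thus

$$
S_3=\int_0^\pi\frac{d\phi}{s+\sqrt{s^2+\frac14x^2\sin^2\phi}} .
$$

Altogether, $S=S_1-S_2+S_3$.

The Cusa-Huygens inequality $\theta\ge3\sin\theta/(2+\cos\theta)$ gives $S_2\le16/[(1+s)(2+s)]$. We now show that $S_2-S_3\le8/5$.

- For $s\ge1/2$, replacing $\sin^2\phi$ by $1$ gives $S_3\ge2\pi/(1+s)^2>6/(1+s)^2$. The claim then reduces to $(2s-1)(4s^2+18s+4)\ge0$.
- For $s\le1/2$, Jensen's inequality gives $S_3\ge\pi/\big(s+\sqrt{(1+6s^2+s^4)/8}\big)$. The denominator is convex and is below $\frac5{14}(1+4s)$ at both endpoints, so $S_3>8.5/(1+4s)$. The claim reduces to $4.2-20.9s+29.3s^2+6.4s^3\ge0$, whose quadratic part has negative discriminant.

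Hence $S\ge8-2\pi-8/5>0.11$.

For $x\le1/2$, convexity gives $S_3\le\pi/(2s)\le1.571+1.302x$. Then $S\le0.905+0.236x-0.6x^2<1$, which completes (S2).

We also need to control the concavity of $w$ near the edge. Put $t=1-x$, $y=tu\le x/2$, $p=\sqrt{1+u}$ and $q=\sqrt{(1-u)_+}$, so that $r(u)=2-p-q$. Bounding $n_K$ below by its tangent gives

$$
D_yw(x)\ge w(x)\Big[-r+\frac{3t}{2x}\,u(p-q)\Big].
$$

For $u\le1$ we have $r=(p-q)^2/(2+p+q)$, $p+q\ge\sqrt2$ and $p-q\le\sqrt2u$. These imply $u(p-q)\ge2r$ and $r\le0.6u^2$. For $u\ge1$ we again have $u(p-q)\ge\sqrt2\ge2r$, and convexity gives $r_+\le0.3(3-u)_+$. Therefore the negative part obeys

$$
(D_yw(x))_-\le w(x)\,r_+(u)\,(1-3t/x)_+ . \tag{S3}
$$

In particular, it vanishes for $x\le3/4$. For $x>3/4$, use $n_K-w\le0.6y^{-1/2}$ on $(0,\frac12]$ and $\int u^{-1/2}r_+\,du\le0.84$. This gives

$$
2\int_0^{x/2}(n_K-w)(y)\,(D_yw(x))_-\,dy\le\frac{1.008}{\sqrt x}\,\frac tx\Big(1-\frac{3t}x\Big)\le\frac{1.008}{12\sqrt x}<0.1 . \tag{S4}
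$$

By (S3), $\int_0^{x/2}n_K(y)(D_yw(x))_-\,dy$ is also bounded uniformly in $x$.

#### 3. Proof of (3)

If $h(x)=n(x)$ and $e=n-h$, then (7) gives

$$
\begin{aligned}
\mathrm{St}[n](x)-\mathrm{St}[h](x)={}&2\int_0^{x/2}\Big\{e(y)D_yh(x)+[n(y)-2n(x)]\,e(x-y)+n(y)e(x+y)\Big\}dy\\
&+2\int_{x/2}^\infty\big[n(y)n(x+y)-h(y)h(x+y)\big]dy .
\end{aligned} \tag{S5}
$$

Let $w_\ell(x)=x^{-3/2}(1-x/\ell)_+^{1/2}$, for which $\mathrm{St}[w_\ell](x)=\ell^{-2}S(x/\ell)$. Fix a small $\eta>0$.

**Lower bound.** For small $\ell$ we have $h=(1-\eta)w_\ell\le n$. Increase $\ell$, and suppose the first contact occurs at some $\ell<1$. Since $F(0^+)=1$ and $n>0$ on $(0,1)$, the contact point $x$ lies in $(0,\ell)$. Rescale to $\ell=1$, which preserves $n\le n_K$.

For $y<x/2$ we have $n(y)\ge h(y)\ge2^{3/2}n(x)$. So every term in (S5) is nonnegative, except possibly the first. Using $0\le e\le n_K-w+\eta n_K$, together with (S2) and (S4),

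$$
0=\mathrm{St}[n](x)\ge0.11(1-\eta)^2-0.1-O(\eta)>0 .
$$

There is therefore no contact before $\ell=1$. Letting $\eta\to0$ gives $n\ge w$.

**Upper bound.** For large $\ell$ we have $h=(1+\eta)w_\ell\ge n$. Decrease $\ell$, and suppose the first contact occurs at some $\ell>2$. The contact point $x$ lies in $(0,1)$.

For $y<x/2$, the bounds already proved give $n(y)\ge2^{-1/2}n_K(x/2)\ge2n(x)$. Also $D_yh(x)\ge0$ by (S3). So every term in (S5) is nonpositive. For each $z=x+y\in(1,\ell)$ we have $n(z)=0$, and the corresponding integrand is at most $-h(z)^2$. Hence

$$
0\le\mathrm{St}[h](x)-2\int_1^\ell h^2=\frac{(1+\eta)^2}{\ell^2}\left[S(x/\ell)-(\ell-1)^2\right]<0 ,
$$

a contradiction. Letting $\eta\to0$ gives $n\le w_2$.

### C. Energy per escaping atom

For $y=\cos^2\theta$ we have $T_w(y)=2(\tan\theta-\theta)$. Let $\bar n=n_K\mathbf 1_{x<1}$. The integrals (17) are then elementary:

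$$
J[w](1)=10-\pi^2,\qquad Q[w](1)=\frac{\pi^2}2-4,\qquad J[\bar n](\tfrac32)=8\arcsin\tfrac13+8\sqrt2-14 .
$$

Since $n\ge w$ and $P=1.47601\ldots$, we get

$$
\Pi=P-J[n](1)\le P-10+\pi^2<1.346 .
$$

For the opposite bound, note that $0\le\mathrm{St}[w]\le\mathrm{St}[n]\le\mathrm{St}[\bar n]$ on $(1,2)$. Therefore

$$
P-\tfrac32\Pi=\int_1^2(z-\tfrac32)\,\mathrm{St}[n]\,dz\le J[w](1)-\tfrac12Q[w](1)+J[\bar n](\tfrac32)<-0.304 .
$$

Thus $1.186<\Pi<1.346$, and (4) follows from $\alpha=P/\Pi$.

### D. Asymptotics

#### 1. The edge law

We use power-law barriers, as is standard for fractional diffusion [14]. Let $\mathcal D=\mathcal D_{1/4}$ and $t=1-x$. By (7), there is a constant $K>0$ with $-K\le\mathcal Dn\le Kn$ on $(\frac12,1)$.

By (3), $n-n_K$ is integrable at zero. For $0<\beta<1/2$, Beta integrals then give

$$
\mathcal D\,t_+^\beta=2\sqrt\pi\,\frac{\Gamma(1+\beta)}{\Gamma(\frac12+\beta)}\,(\tan\pi\beta-1)\,t^{\beta-1/2}+O(1),
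$$

where $\Gamma(\cdot)$ is Euler's function. The coefficient vanishes at $\beta=1/4$ and is positive at $\beta=3/8$.

Set $\psi_\pm=2t_+^{1/4}\mp t_+^{3/8}$. Choose $\delta<1/2$ so that $\mathcal D\psi_+<-3K$ and $\mathcal D\psi_->3K$ for $0<t<\delta$. Then choose $b_+\ge1$ and $b_->0$ with $b_-\psi_-\le n\le b_+\psi_+$ on $[\frac14,1-\delta]$.

Suppose $n-b_+\psi_+$ or $b_-\psi_--n$ has a positive maximum on $[\frac14,\infty)$. It is attained in $(1-\delta,1)$, and $\mathcal D$ of that function is nonpositive there. But in the first case this value exceeds $2K$. In the second it exceeds $K(3b_--n)$, which is positive because $n<b_-\psi_-\le3b_-$. Both cases are impossible, and together with (3) this proves (10).

#### 2. The correction to the KZ law

Write $d=n_K-n=x^{-1/2}v(x)$. By (3), $0\le v\le1$ and $d\le x^{-3/4}$ on $(0,\infty)$. Homogeneity then gives $J[d](z)=O(z^{3/2})$. Expanding (16) yields

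$$
2\int_0^\infty G(u)u^{-1/2}v(zu)\,du=\Pi+O(z^{1/2}). \tag{S6}
$$

We apply the Wiener-Pitt theorem [15] in the variable $\ln(1/z)$. It states the following. Let $k\in L^1(\mathbb R)$ have a nowhere vanishing Fourier transform, and let $f$ be bounded and uniformly continuous near $+\infty$. If $k*f\to c\int k$ at $+\infty$, then $f\to c$.

The Fourier transform in question is $\mathcal M(1+i\tau)$. Linearizing (14) about $n_K$ in the direction $x^{s-3/2}-x^{-3/2}$ gives

$$
s(s-1)\mathcal M(s)=2\int_0^\infty\Big[|1-u|^{-3/2}+(1+u)^{-3/2}-2\cdot\mathbf 1_{u<1}\Big]u^{-3/2}(u^s-1)\,du .
$$

The bracket is positive by convexity, and the integral vanishes at $s=1$. Its real part is therefore strictly negative at $s=1+i\tau$, $\tau\ne0$. Since $\mathcal M(1)>0$, the transform has no zeros.

For uniform continuity, put $d_\ell(x)=x^{-1/2}v(\ell x)$. The spectrum $n_K-\ell d_\ell$ is stationary on $(0,1/\ell)$. Expand (7) and divide by $\ell$. On $[\frac12,2]$, the term quadratic in $d_\ell$ is $O(\ell\ln(1/\ell))$, and all linear terms other than $\int_0^{x/2}y^{-3/2}D_yd_\ell\,dy$ are uniformly bounded. So $(-\partial_x^2)^{1/4}d_\ell$ is uniformly bounded there, with $d_\ell$ extended evenly.

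The interior estimate for the fractional Laplacian [14] bounds a local Hölder norm of $u$ by the local suprema of $|u|$ and $|(-\partial_x^2)^{1/4}u|$, plus $\int|u|(1+|x|)^{-3/2}dx$. Hence the $d_\ell$ are uniformly Hölder near $x=1$ as $\ell\to0$, which is the required continuity.

Equation (S6) now gives

$$
v(0^+)=\frac{\Pi}{\mathcal M(1)}=\frac{\pi-4\ln2}{(4-\pi)\,\alpha}.
$$

This is (9), and the proof of the theorem is complete.
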